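\documentclass[aip,cha,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Guaranteed suppression of collective synchrony in oscillatory ensembles by rare pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that rare charge-balanced pulses suppress the collective oscillation in a finite ensemble of nonidentical, weakly coupled phase oscillators. The controller records one scalar signal and applies one common input. It knows only rough bounds on the coupling, the phase response, and the recorded waveform. After four weak probes per harmonic, it delivers one stimulus every $m$ cycles, where $m$ grows without bound as the coupling, frequency spread, and noise decrease. For $N$ units and any initial distribution of finite entropy, the time-averaged mean square of the collective mode falls to $O(1/N)$, and the mean current to $O(N^{-1/2})$. For noisy units the decay is exponential and the bound holds at all later times. For the Kuramoto--Sakaguchi model we find the exact threshold current. Above it, pairs of pulses at the vulnerable phase succeed. Below it, no strategy can guarantee desynchronization.
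\end{abstract}

\maketitle

\begin{quotation}
An unwanted rhythm in a population of oscillators can be weakened by pulses that arrive at the right moment of its cycle. This idea underlies several proposals for closed-loop deep brain stimulation, and simulations support it. Simulations cannot tell, however, whether a scheme works for every initial state, whether the rhythm will eventually return, or whether another scheme could manage with less current. Here we answer these questions for weakly coupled oscillators. Synchronization compresses the phase space of the ensemble, and a well-timed pulse expands it. Since the available volume is finite, a controller that reverses the compression must extinguish the rhythm. Rare pulses suffice for this, and their timing can be learned from a few test stimuli.
\end{quotation}

\section{Introduction}

Self-sustained oscillators develop a collective rhythm when their interaction overcomes their diversity~\cite{Kuramoto}. Tass proposed to view Parkinsonian brain activity as an instance of this effect, and deep brain stimulation (DBS) as a way of undoing it~\cite{Tass}. This view led to feedback schemes that record the mean field and return it, suitably transformed, to all units at once~\cite{Feedback,Montaseri}.

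Implanted stimulators deliver pulses. Rosenblum~\cite{Rosenblum20} showed numerically that one or two pulses per cycle suffice if they arrive at a vulnerable phase. His algorithm locates this phase by a sweep. The sweep can temporarily strengthen the synchrony, and he named its improvement as a task for the future. Later studies optimized charge-balanced stimuli~\cite{Mau}, inferred response curves from test stimulation~\cite{Cestnik}, treated time-dependent connectivity~\cite{Rosenblum24}, and exploited two-component recordings~\cite{Guevara}. The evidence for suppression in these works comes from simulations or from reduced descriptions of the collective mode.

Rigorous results address different settings. Franci \textit{et al.}~\cite{Franci} give conditions under which a continuous mean-field feedback breaks phase locking. Yang \textit{et al.}~\cite{Yang} analyze event-triggered desynchronization. For nonidentical oscillators their theorems use a separate input for each unit, and they leave the mean-field case open. Kalise, Moschen, and Pavliotis~\cite{Kalise} stabilize stationary states of $N$ noisy agents with a known gradient dynamics. Their feedback is continuous and uses several actuators. Their guarantee is local and lasts for a time exponential in $N$.

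In this paper we prove a global guarantee, without a time limit, under the restrictions of Ref.~\cite{Rosenblum20}: an unknown model, one observable, one common input, and charge-balanced pulses. To our knowledge it is the first such result. For weakly coupled phase oscillators it improves on that work in three further respects. The stimulation rate drops from one stimulus per cycle to one per many cycles. A short calibration replaces the sweep. Finally, matching lower bounds show how far the intervention and the residual oscillation can be reduced.

Section~\ref{sec:idea} introduces the model and the control rule, and Section~\ref{sec:cal} the calibration. Section~\ref{sec:main} states and proves the suppression theorem. Section~\ref{sec:limits} gives the lower bounds, and Section~\ref{sec:disc} discusses the scope of the results.

\section{Pulses that restore phase volume}
\label{sec:idea}

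\subsection{The model and the main idea}

We consider $N$ globally coupled phase oscillators,
\begin{equation}
d\varphi_k=[\omega_k+F_k+Z(\varphi_k)P(t)]\,dt+\sqrt{2D}\,dW_k,\qquad
F_k=\frac1N\sum_{j}Q(\varphi_k,\varphi_j).
\label{model}
\end{equation}
Here $P$ is the stimulation current. The $W_k$ are Wiener processes, independent of each other and of the initial phases. Brackets $\av{\cdot}$ denote the average over $k$, and $\E$ the expectation. The controller sees only
\[
X(t)=\av{h(\varphi_k)}+\xi(t),
\]
where $\xi$ is an arbitrary non-anticipating measurement error with $|\xi|\le p$. The functions $Q,Z,h$ are real, smooth, $2\pi$-periodic, and unknown. We write $Z=\sum Z_le^{il\varphi}$, $h=\sum h_le^{il\varphi}$, and $Q(\varphi,\varphi')=\sum Q_{ll'}e^{il\varphi+il'\varphi'}$.

Let $\Omega$ be a nominal frequency. Put $T=2\pi/\Omega$, $\nu_k=\omega_k-\Omega$, and $\theta_k=\varphi_k-\Omega t$. The order parameters are $z_l=\av{e^{il\theta_k}}$. For $l\ge1$ we define
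\[
K_l=2l\,\mathrm{Im}\,Q_{l,-l},\qquad \chi_l=il\bar Z_l .
\]
The number $K_l$ measures how strongly the coupling promotes the $l$th mode, and $\chi_l$ is the response of this mode to stimulation.

The prior knowledge consists of $\Omega$, a rate $\gamma$, a number $B\ge1$, and a nonempty set $\cC\subset\{1,\dots,L\}$ of harmonics to be controlled. With $[l]=\max(1,|l|)$, we assume
\begin{equation}
\begin{gathered}
|Z_l|,|h_l|\le B[l]^{-5},\qquad |Q_{ll'}|\le B\gamma[l]^{-5}[l']^{-5},\qquad Q_{l0}=0,\\
\av{\nu_k^2}\le\gamma^2,\qquad 0\le D\le\gamma,\qquad |Z_l|,|h_l|\ge 1/B\ \text{ for } l\in\cC .
\end{gathered}
\label{class}
\end{equation}
The condition $Q_{l0}=0$ says that uniformly distributed phases exert no force. We treat two cases.

\textit{Case I (finitely many harmonics, noise optional).} The functions $Q,Z,h$ contain only the harmonics $0$ and $\pm l$ with $l\in\cC$, and $|\nu_k|\le\gamma$ for all $k$. We put $\cL=\cC$.

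\textit{Case II (all harmonics, noisy units).} Here $D\ge\gamma/B$ and
\begin{equation}
\sum_{l\ge1,\ l\notin\cC}K_l^+/l^2\le D/2,\qquad K_l^+=\max(K_l,0).
\label{tail}
\end{equation}
We put $\cL=\{1,2,\dots\}$.

Case II covers, with suitable $L,B,\gamma$, every smooth noisy model with $Q_{l0}=0$ in which $Z_lh_l\ne0$ whenever $K_l>0$. The last property is automatic if $Q\propto Z(\varphi)[h(\varphi')-h_0]$, that is, if the recorded mean field acts on the units through the same channel as the stimulus.

We measure synchrony by
\[
R(t)=\sum_{l\in\cL}l^{-4}|z_l(t)| .
\]
For $\cL=\{1\}$ this is the Kuramoto order parameter. In general $|X-h_0-\xi|\le2BR$.

The main idea comes from the divergence of the drift in Eq.~(\ref{model}). Divided by $N$, it equals
\begin{equation}
V=\sum_{l,l'}ilQ_{ll'}z_lz_{l'}e^{i(l+l')\Omega t}+P\sum_l ilZ_lz_le^{il\Omega t}+O(\gamma/N).
\label{div}
\end{equation}
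The last term is $N^{-1}\av{\partial_{\varphi'}Q(\varphi_k,\varphi_k)}$. The resonant part of the first sum is $-\sum_{l\ge1}K_l|z_l|^2$, so attractive coupling contracts phase volume. This relation is known for the Kuramoto model~\cite{Entropy}. The second sum is $P\av{Z'(\varphi_k)}$. Thus a positive pulse expands volume most when the mean slope of the response curve is largest, in agreement with the timing rules of Refs.~\cite{Rosenblum20,Wilson}.

If the pulses outweigh the coupling, volume grows at a rate proportional to $\sum|z_l|^2$. On a torus such growth cannot continue, so the $z_l$ must become small. Three difficulties stand between this argument and a proof. The response $\chi_l$ is unknown. The feedback depends on the state and can therefore itself contract volume. And the $z_l$ change between measurement and stimulation. Lemma~\ref{lem:cal} removes the first difficulty, Lemma~\ref{lem:ent} the second, and Lemmas~\ref{lem:bern} and~\ref{lem:fisher} the third.

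\subsection{Estimation of the collective modes}

We divide time into frames $\cT_n=[n\tau,(n+1)\tau)$ of $m\ge3$ cycles and put
\[
\tau=mT,\qquad \e=\gamma\tau .
\]
The parameter $\e$ will be a small fixed number. Below, $C$, $c$, and the constants in $O(\cdot)$ depend only on $L$, $B$, and a margin $\mu\in(0,1]$ introduced in Eq.~(\ref{diss}). The symbol $C_\e$ stands for $C$ times a fixed power of $1/\e$.

As in act-and-wait control~\cite{Ratas}, recording and stimulation alternate. During the first cycle of each frame $P=0$, and the controller computes
\[
y_l(n)=\frac1T\int_{n\tau}^{n\tau+T}X(t)e^{-il\Omega t}\,dt,\qquad l\in\cC .
\]
We write $R_n=R(n\tau)$ and
\[
d_n=\sum_{l\in\cL}l^{-4}\sup_{t\in\cT_n}|z_l(t)-z_l(n\tau)| .
\]
Replacing each $z_{l'}(t)$ in $X$ by $z_{l'}(n\tau)$ gives
\begin{equation}
y_l(n)=h_lz_l(n\tau)+O(d_n+p).
\label{meas}
\end{equation}

\subsection{Charge-balanced stimuli}

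Each frame contains one stimulus, made of rectangular pulses of width $\delta$. We denote its absolute charge by $a_n=\int_{\cT_n}|P|\,dt$ and its moments by $\hat P_l=\int_{\cT_n}Pe^{-il\Omega t}dt$. The stimulus is labeled by a complex vector $u=(u_l)_{l\in\cC}$, whose Euclidean norm is $|u|$.

Fix an integer $J\ge2L+1$ and a width $\delta\le T/J$. For $l\le L$, the factor $\sigma_l=\sin(l\Omega\delta/2)/(l\Omega\delta/2)$ lies in $[2/\pi,1]$.

A \textit{burst} consists of $J$ pulses with centers $t_j$ and charges $A_j$ given by
\[
t_j=n\tau+T+\frac{(j+\frac12)T}{J},\qquad
A_j=\frac2J\,\mathrm{Re}\sum_{l\in\cC}\frac{u_l}{\sigma_l}e^{il\Omega t_j},\qquad 0\le j<J .
\]
Summation over the $J$th roots of unity shows that
\begin{equation}
\hat P_l=u_l\quad(l\in\cC),\qquad \hat P_l=0\quad(0\le l<J-L,\ l\notin\cC),\qquad a_n\le C|u| .
\label{moments}
\end{equation}
In particular $\hat P_0=0$, so the burst is charge-balanced. The constant $C$ does not depend on $J$.

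In Case I with $\cC=\{1\}$, two pulses are enough. A \textit{doublet} consists of a pulse of charge $|u|/(2\sigma_1)$ centered at $t_*$ and an opposite pulse centered at $t_*+T/2$. Here $t_*$ is the first time not earlier than $n\tau+T+\delta/2$ at which $e^{-i\Omega t_*}=u/|u|$. Then $\hat P_0=0$, $\hat P_1=u$, and $a_n=|u|/\sigma_1$. The higher moments play no role, because the corresponding $Z_l$ vanish. Both kinds of stimuli end within the first three cycles of the frame.

\subsection{Timing and strength of the feedback}

The calibration described below supplies an estimate $\hat G_l$ of $G_l=h_l\chi_l$. By Eq.~(\ref{meas}), the quantity $v_l=y_l(n)/\hat G_l$ then estimates $z_l/\chi_l$. The controller computes a vector $U(v)$. It obtains $u$ by rounding the real and imaginary parts of $U(v)$ toward zero, to multiples of a resolution $\Delta>0$. We use two rules.

The \textit{linear rule} is $U(v)=-2B\e v$, realized by a burst. For it we put $\mu=1$.

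The \textit{limited rule} applies in Case I with $\cC=\{1\}$ and $K_1\ge0$. It is realized by a doublet and respects a prescribed mean current $q$:
\[
U(v)=-v\min\{2B\e,\ \sigma_1q\tau/|v|\},\qquad\text{so that } a_n\le q\tau .
\]
For this rule we put $b=2|Z_1|$ and require
\begin{equation}
\sigma_1bq\ge K_1+\mu\gamma .
\label{margin}
\end{equation}
If $v$ is exact, then up to rounding the positive pulse arrives at the maximum of $\av{Z'}$, which is the vulnerable phase.

Both maps $U$ vanish at zero and have Lipschitz constant $2B\e$. For every $z=(z_l)_{l\in\cC}$ with $|z_l|\le1$, both satisfy
\begin{equation}
-2\,\mathrm{Re}\sum_{l\in\cC}\chi_lU_l(z/\chi)\bar z_l-\tau\sum_{l\in\cC}K_l|z_l|^2\ \ge\ \mu\e|z|^2 ,
\label{diss}
\end{equation}
where $z/\chi$ is taken componentwise. Indeed, $\tau K_l\le2B\e$ by Eq.~(\ref{class}). The first term equals $4B\e|z|^2$ for the linear rule. For the limited rule it equals $\min\{4B\e|z|^2,\ \sigma_1bq\tau|z|\}$, and $|z|\ge|z|^2$.

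\section{Automatic calibration}
\label{sec:cal}

Test stimuli have been used before to reconstruct response curves~\cite{Cestnik}. We need only one complex number per harmonic, and we can obtain it in any state of the ensemble.

The first $n_0=4|\cC|$ frames are reserved for probes. For each $l\in\cC$, in four consecutive frames $n+j$, $j=0,1,2,3$, we apply
\[
u_l=i^ju_*,\qquad u_*=\mu\e/(2B),
\]
with all other components zero. These probes respect the current limit, by Eq.~(\ref{margin}) and $b\le2B$. We then put
\begin{equation}
\hat G_l=\frac1{4u_*}\sum_{j=0}^3i^{-j}\,[y_l(n+j+1)-y_l(n+j)] .
\label{Ghat}
\end{equation}
Since $|G_l|\ge B^{-2}$, an estimate with $|\hat G_l|<B^{-2}/2$ is discarded and replaced by $1$. Feedback starts in frame $n_0$.

\begin{lemma}
\label{lem:cal}
Let $p\le\e^2\le1$. Put $\eta=\sqrt\e$ in Case I and $\eta=\sqrt\e+J^{-4}$ in Case II. For any initial state there is an event $\cB$ of probability at most $C/(N\e^2)$, outside which Eq.~(\ref{Ghat}) gives $|\hat G_l-G_l|\le C\eta$ for all $l\in\cC$. Throughout the calibration, $R$ differs by at most $C\e$ from its value without stimulation.
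\end{lemma}

\begin{proof}
Let $\rho^2=\av{\sup_s|\theta_k(s)-\theta_k(0)|^2}$, with $s$ ranging over $[0,n_0\tau+T]$. Equation~(\ref{model}) gives $\rho\le C\e+(2D\av{\sup_sW_k^2})^{1/2}$. By Chebyshev's inequality, $\rho\le C\sqrt\e$ outside an event of probability $C/N$.

Since $\Omega\tau$ is a multiple of $2\pi$, the difference $y_l(n+1)-y_l(n)$ equals, up to $O(p)$, the average over $t\in[n\tau,n\tau+T]$ of
\[
e^{-il\Omega t}\,\av{h(\theta_k(t+\tau)+\Omega t)-h(\theta_k(t)+\Omega t)} .
\]
Fix $t$ and apply It\^o's formula on $s\in[t,t+\tau]$. This interval contains the whole stimulus of frame $n$ and no other. The bracket becomes
\[
\int_t^{t+\tau}\big\langle h'(\theta_k(s)+\Omega t)\,[\nu_k+F_k+Z(\theta_k(s)+\Omega s)P(s)]+Dh''(\theta_k(s)+\Omega t)\big\rangle ds
\]
plus a stochastic integral with second moment at most $C\e/N$. The contributions of these stochastic integrals to the differences are at most $\e^{3/2}$, outside an event of probability $C/(N\e^2)$.

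In the displayed integral, replace every $\theta_j(s)$ by $\theta_j(0)$, including those inside $F_k$. By the Cauchy--Schwarz inequality the error is $O(\e\rho)$. The terms without $P$ are now $T$-periodic in $s$ and $t$. They are the same in all four frames and cancel in Eq.~(\ref{Ghat}), because $\sum_ji^{-j}=0$. After averaging over $t$, the term with $P$ is
\[
ilh_l\sum_{l'}Z_{l'}\hat P_{-l'}\,z_{l+l'}(0)=G_lu_l+ilh_lZ_lz_{2l}(0)\,\bar u_l+O(u_*J^{-4}).
\]
The remainder comes from $|l'|\ge J-L$ and is absent in Case I. The term with $\bar u_l$ also cancels in Eq.~(\ref{Ghat}), because $\sum_ji^{-2j}=0$. Dividing the remaining errors by $u_*$ proves the first claim.

For the second, compare the stimulated and unstimulated solutions with the same noise. The largest phase difference $x$ obeys $\dot x\le C\gamma x+C|P|$. Gronwall's inequality gives $x\le C\e$.
\end{proof}

The calibration thus finds the vulnerable phase without passing through a stage of appreciably enhanced synchrony.

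\section{Suppression of the collective oscillation}
\label{sec:main}

\subsection{The main result}

Let $f_t$ be the joint density of the $N$ phases with respect to the uniform probability measure on the torus. Its relative entropy and Fisher information per unit are
\[
H(f)=\frac1N\int f\log f\ \ge0,\qquad I(f)=\frac1N\int\frac{|\nabla f|^2}{f} .
\]
We write $H_n=H(f_{n\tau})$. For example, independent phases uniform on an arc of length $x_0$ have $H_0=\log(2\pi/x_0)$ for every $N$. The residual level of the oscillation will be
\[
\cE=p^2+\Delta^2+\frac1N\log\Big(e+\frac1{N\Delta^2}\Big).
\]

\begin{theorem}
\label{thm:main}
Given $L,B,\mu$, there are $\e_0>0$, $J$, $C$, and $c>0$ with the following property. Let the ensemble satisfy Eq.~(\ref{class}) and belong to Case I or II. Let $m\ge3$, $\e_0/2\le\e\le\e_0$, $p\le\e^2$, and $H_0<\infty$. Apply the calibration, followed by the linear rule or, where it is defined, the limited rule. Then for all $N$ and all $t\ge\tau$,
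\begin{align}
\frac1t\int_0^t\E R^2\,ds&\le C\Big[\frac{1+H_0}{\gamma t}+\cE\Big],\label{resA}\\
\frac1t\int_0^t\E|P|\,ds&\le C\gamma\Big[\frac{1+H_0}{\gamma t}+\cE\Big]^{1/2}.\label{resB}
\end{align}
In Case II, moreover, for all $t\ge0$,
\begin{equation}
\E R(t)^2\le C\big[(1+H_0)e^{-c\gamma t}+\cE\big].
\label{resC}
\end{equation}
In Case I one may take $J=2L+1$.
\end{theorem}

An admissible frame exists whenever $\gamma T\le\e_0/3$: take $m=\lfloor\e_0/(\gamma T)\rfloor$. The number of stimuli per cycle is then of order $\gamma T$.

For $p=0$ and $\Delta$ of order $N^{-1/2}$ we have $\cE=O(1/N)$. If the unstimulated rhythm has an amplitude of order one, the suppression coefficient of Ref.~\cite{Rosenblum20}, the ratio of the standard deviations of $X$ without and with stimulation, is therefore at least of order $\sqrt N$. A finer resolution, polynomial in $1/N$, costs only a factor $\log N$ in $\cE$.

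For $D>0$ the entropy is finite at every positive time. Since the proof uses only $H_{n_0}$, the long-time bounds then hold for every initial state. For $D=0$ some condition is unavoidable, because identical units with equal phases never separate.

\subsection{Three auxiliary estimates}

The first estimate says that feedback can lower the Gibbs entropy by no more than the information contained in its action. This principle is due to Touchette and Lloyd~\cite{Touchette}. We need it in the following form.

\begin{lemma}
\label{lem:ent}
Let $n\ge n_0$, $t\in\cT_n$, and $t'=(n+1)\tau$, and let $u$ label the stimulus of this frame. Then
\[
H_{n+1}+D\int_t^{t'}I(f_s)\,ds\le H(f_t)-\E\int_t^{t'}V\,ds+\E|u|^2+C\cE .
\]
\end{lemma}

\begin{proof}
For a prescribed current, the Fokker--Planck equation gives
\begin{equation}
dH/dt=-\E V-DI .
\label{FP}
\end{equation}
For $D=0$ this is the change-of-variables formula, and the last term is omitted. We apply Eq.~(\ref{FP}) up to $t_1=\max(t,n\tau+T)$, since $P=0$ on $[t,t_1)$.

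At time $t_1$ the label $u$ is known. Let $\pi_u$ be its distribution and $f^u$ the conditional density of the phases. From $\pi_uf^u\le f$ we obtain
\[
\sum_u\pi_uH(f^u)\le H(f)+\frac1N\,\mathrm{Ent}(u),\qquad \mathrm{Ent}(u)=-\sum_u\pi_u\log\pi_u .
\]
Given $u$, the current is prescribed for the rest of the frame, and the future noise is independent of the past. So Eq.~(\ref{FP}) holds for each $f^u$. We average over $u$ and use the convexity of $H$ and $I$.

It remains to bound $\mathrm{Ent}(u)$. The label lies on a lattice of spacing $\Delta$ and of real dimension at most $2L$. Gibbs' inequality with weights proportional to $e^{-N|u|^2}$ gives
\[
\mathrm{Ent}(u)\le N\,\E|u|^2+2L\log\Big(1+\sqrt{\pi/(N\Delta^2)}\Big).\qedhere
\]
\end{proof}

The next estimate is the key to Case I. At a given instant, a small order parameter may change quickly, because the units that cancel in it have different frequencies. In the mean square over time this cannot happen. The statement is an analog, for forced oscillators, of Bernstein's inequality for band-limited signals. For random sequences on $n_0\le n<n_1$ we write $\|x\|^2=\sum_n\E|x(n)|^2$.

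\begin{lemma}
\label{lem:bern}
Let $\lambda_k$ be constants with $|\lambda_k|\le1$ and $|\lambda_k-1|\le\beta\le1/2$. Suppose that $|w_k(n)|=1$ for $n_0\le n<n_1$ and
\[
w_k(n+1)=\lambda_kw_k(n)+e_k(n)+\tilde e_k(n),\qquad n_0\le n<n_1-1,
\]
where $\E\,\tilde e_k(n)\overline{\tilde e_j(n')}=0$ for $j\ne k$. Then
\[
\|\av{w_k\log\lambda_k}\|\le2\beta\|\av{w_k}\|+2\max_k\|e_k\|+2N^{-1/2}\max_k\|\tilde e_k\|+3 .
\]
\end{lemma}

\begin{proof}
Extend all sequences by zero. The recursion then holds for all integers $n$ if we add a term $b_k(n)$ with two nonzero entries, each of modulus at most one. For $|\zeta|=1$, the transform $\hat w_k(\zeta)=\sum_nw_k(n)\zeta^{-n}$ satisfies
\[
(\zeta-\lambda_k)\hat w_k=\hat e_k+\hat{\tilde e}_k+\hat b_k .
\]
Let $\Pi$ be the nearest-point projection onto the disk $|\lambda-1|\le\beta$, and put $g(\zeta)=\log\Pi(\zeta)$. The projection does not increase distances, and the derivative of the logarithm on the disk is at most $2$ in modulus. Hence $|g|\le2\beta$ and $\log\lambda_k-g=c_k(\zeta)(\zeta-\lambda_k)$, with deterministic $|c_k|\le2$. It follows that
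\[
\av{\hat w_k\log\lambda_k}=g\av{\hat w_k}+\av{c_k(\hat e_k+\hat b_k)}+\av{c_k\hat{\tilde e}_k} .
\]
Now apply Parseval's identity. The middle term is bounded by the triangle inequality, and the last by the orthogonality of its $N$ summands.
\end{proof}

In Case II the Fisher information plays the corresponding role.

\begin{lemma}
\label{lem:fisher}
Let the phases have density $f$, and let $c_k$ be constants with $\av{|c_k|^2}\le1$. For $l\ge1$, the average $Y=\av{c_ke^{il\varphi_k}}$ satisfies $\E|Y|^2\le I(f)/l^2+2/N$.
\end{lemma}

\begin{proof}
Write $e^{il\varphi_k}=(il)^{-1}\partial_ke^{il\varphi_k}$ in one factor of $\E|Y|^2$ and integrate by parts:
\[
\E|Y|^2=\frac{\av{|c_k|^2}}N-\frac1{il}\,\E\big[\bar Y\av{c_ke^{il\varphi_k}\partial_k\log f}\big]
\le\frac1N+\frac{(\E|Y|^2\,I)^{1/2}}l .
\]
The last term is at most $\E|Y|^2/2+I/(2l^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

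We take $\e_0$ small and, in Case II, $J$ large. Then $\eta$ is small, and no estimate $\hat G_l$ is discarded outside $\cB$. During the calibration Eq.~(\ref{FP}) applies, so $H_{n_0}\le H_0+C\e$. From now on $n\ge n_0$.

\textit{Step 1: the applied stimulus.}
Let $z=(z_l(n\tau))_{l\in\cC}$ and $r_n=|z|$. Then $r_n\le CR_n$, and in Case I also $R_n\le Cr_n$. Equation~(\ref{meas}) and Lemma~\ref{lem:cal} give
\[
|v|\le C(r_n+d_n+p),\qquad |v-z/\chi|\le C(\eta r_n+d_n+p+1_{\cB}).
\]
The Lipschitz bound on $U$ then yields
\begin{align}
a_n+|u|&\le C\e(r_n+d_n+p),\label{size}\\
|u-U(z/\chi)|&\le C\e(\eta r_n+d_n+p+1_{\cB})+C\Delta .\label{err}
\end{align}

\textit{Step 2: the balance over one frame.}
Integrate Eq.~(\ref{div}) over $\cT_n$. Keep the resonant coupling terms with $|l|\notin\cC$ as they are. In all other terms replace $z_l(t)$ by $z_l(n\tau)$. By Eq.~(\ref{class}), the error is $O(\e d_n(R_n+d_n)+a_nd_n)$.

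The nonresonant coupling terms now integrate to zero. By Eq.~(\ref{moments}), the stimulus contributes
\[
-2\,\mathrm{Re}\sum_{l\in\cC}\chi_lu_l\bar z_l+O(a_n\tilde R_n),\qquad
\tilde R_n=\sum_{l\in\cL,\ l\ge J-L}l^{-4}|z_l(n\tau)| .
\]
With Eq.~(\ref{diss}) we obtain
\begin{align*}
\int_{\cT_n}V\,dt\ge{}&\mu\e r_n^2-\sum_{l\in\cL\setminus\cC}K_l^+\int_{\cT_n}|z_l|^2dt\\
&-C\big[r_n|u-U(z/\chi)|+\e d_n(R_n+d_n)+a_n(d_n+\tilde R_n)+\e/N\big].
\end{align*}
Insert Eqs.~(\ref{size}) and~(\ref{err}). The products are estimated by
\[
\e R_nd_n\le\e^2R_n^2+d_n^2,\qquad C\e r_nx\le\tfrac18\mu\e r_n^2+C'\e x^2,
\]
where $x=\tilde R_n$ or $x=p+1_{\cB}+\Delta/\e$. For small $\eta$ we also have $C\e\eta r_n^2\le\mu\e r_n^2/8$. Put $I_n=\tau^{-1}\int_{\cT_n}I(f_t)\,dt$. Lemma~\ref{lem:ent} and the bound on the probability of $\cB$ give
\begin{align}
H_{n+1}-H_n+\frac{\e D}\gamma I_n+\frac{\mu\e}2\E r_n^2\le{}&\sum_{l\in\cL\setminus\cC}K_l^+\int_{\cT_n}\E|z_l|^2dt\nonumber\\
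&+C\,\E\big(\e^2R_n^2+d_n^2+\e\tilde R_n^2\big)+C_\e\cE .
\label{balance}
\end{align}
In Case I, the sum and $\tilde R_n$ vanish.

\textit{Step 3: the variation within a frame.}
For $l\in\cL$ put $w_k=e^{il\theta_k}$ and $\Lambda_k=il\nu_k-Dl^2$. It\^o's formula gives
\begin{equation}
dw_k=\Lambda_kw_k\,dt+ilw_k[F_k+Z(\varphi_k)P]\,dt+il\sqrt{2D}\,w_k\,dW_k .
\label{ito}
\end{equation}
Since $Q_{l0}=0$, we have $|F_k|\le C\gamma R(t)$. Also $R(t)\le R_n+d_n$ on $\cT_n$. Together with Eq.~(\ref{size}), this gives
\begin{equation}
\int_{\cT_n}|F_k+Z(\varphi_k)P|\,dt\le C\e(R_n+d_n+p).
\label{force}
\end{equation}
Average Eq.~(\ref{ito}) over $k$, integrate, and sum over $l$ with the weights $l^{-4}$. For small $\e$, the term $C\e d_n$ can be moved to the left-hand side. We obtain
\begin{equation}
d_n\le2g_n+C\e(R_n+p)+M_n,\qquad g_n=\sum_{l\in\cL}l^{-4}\int_{\cT_n}|\av{\Lambda_kw_k}|\,dt .
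\label{dn}
\end{equation}
Here $M_n$ collects the suprema of the averaged stochastic integrals. By Doob's inequality, $\E M_n^2\le C\e/N$.

\textit{Step 4: Case I.}
Fix $l\in\cC$ and $x\in[0,\tau)$. We apply Lemma~\ref{lem:bern} to $w_k(n\tau+x)$, with $\lambda_k=e^{\Lambda_k\tau}$ and $\beta=(L+L^2)\e$. The recursion follows from Eq.~(\ref{ito}) by variation of constants. The term $e_k(n)$ is bounded by Eq.~(\ref{force}) for frames $n$ and $n+1$. The term $\tilde e_k(n)$ is a stochastic integral with respect to $W_k$, with second moment at most $C\e$. Finally, $|\av{w_k(n\tau+x)}|\le C(R_n+d_n)$.

Averaging the resulting bound over $x$ by Minkowski's inequality, we find
\[
\|g\|\le C\e(\|R\|+\|d\|)+C\big(1+\sqrt{n_1\cE}\big).
\]
For small $\e$, Eq.~(\ref{dn}) now gives
\[
\|d\|\le C\e\|r\|+C\big(1+\sqrt{n_1\cE}\big).
\]
Sum Eq.~(\ref{balance}) over $n_0\le n<n_1$ and use $H_{n_1}\ge0$:
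\[
\big(\tfrac12\mu\e-C\e^2\big)\|r\|^2\le H_0+C+C_\e n_1\cE .
\]
For small $\e$ we conclude that
\begin{equation}
\|R\|^2+\|d\|^2\le C_\e(1+H_0+n_1\cE).
\label{sum}
\end{equation}

\textit{Step 5: Case II.}
The numbers $I_n$ are finite by Lemma~\ref{lem:ent}. Lemma~\ref{lem:fisher}, with $c_k=1$ and with $c_k=\nu_k/\gamma$, gives
\[
\E|z_l|^2\le\frac{I(f_t)}{l^2}+\frac2N,\qquad
\E|\av{\Lambda_kw_k}|^2\le C\gamma^2l^4\Big(I(f_t)+\frac1N\Big).
\]
Hence $\E g_n^2\le C\e^2(I_n+1/N)$. We also have $R_n\le d_n+\tau^{-1}\int_{\cT_n}R\,dt$, and the same inequality holds for the part of the sum with $l\ge J-L$. Combining these facts with Eq.~(\ref{dn}), we obtain
\begin{equation}
\E d_n^2\le C\e^2I_n+C\cE,\quad \E R_n^2\le CI_n+C\cE,\quad \E\tilde R_n^2\le C(\e^2+J^{-6})I_n+C\cE .
\label{fisherbounds}
\end{equation}
By Eq.~(\ref{tail}), the sum in Eq.~(\ref{balance}) is at most $\e DI_n/(2\gamma)+C/N$. Since $D/\gamma\ge1/B$, small $\e$ and large $J$ give
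\begin{equation}
H_{n+1}+\frac\e{4B}I_n\le H_n+C_\e\cE .
\label{decay}
\end{equation}

We now use the logarithmic Sobolev inequality $H(f)\le I(f)/2$. It holds on the circle and, by tensorization, on the torus of any dimension~\cite{LSI}. By Eqs.~(\ref{div}) and~(\ref{size}),
\[
\int_{\cT_n}|V|\,dt+|u|^2\le C(R_n+d_n+p)^2+C/N .
\]
Averaging Lemma~\ref{lem:ent} over $t\in\cT_n$ and using Eq.~(\ref{fisherbounds}), we get $H_{n+1}\le CI_n+C\cE$. Equation~(\ref{decay}) therefore implies
\[
(1+c\e)H_{n+1}\le H_n+C_\e\cE,\qquad\text{so}\qquad H_n\le(1+c\e)^{-(n-n_0)}H_{n_0}+C_\e\cE .
\]
Equations~(\ref{fisherbounds}) and~(\ref{decay}) also give $\E(R_n+d_n)^2\le C_\e(H_n+\cE)$. This proves Eq.~(\ref{resC}) after the calibration, and before its end the bound $R\le C$ suffices. Summation over $n$ gives Eq.~(\ref{sum}) in this case too.

\textit{Step 6: conclusion.}
Take $n_1=\lceil t/\tau\rceil$. On the calibration frames use $R\le C$ and $a_n\le C\e$. On the remaining frames, Eq.~(\ref{sum}) and $R(t)\le R_n+d_n$ give Eq.~(\ref{resA}). Equations~(\ref{size}) and~(\ref{sum}), with the Cauchy--Schwarz inequality, give Eq.~(\ref{resB}). Since $\e\ge\e_0/2$, the constants $C_\e$ depend only on $L,B,\mu$. \qed

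\section{Limits of minimal intervention}
\label{sec:limits}

\subsection{An example: the Kuramoto--Sakaguchi ensemble}

Let
\[
Q=K\sin(\varphi'-\varphi-\alpha),\qquad Z=Z_0+b\sin(\varphi-\psi),\qquad h=\cos(\varphi-\psi'),
\]
with $K,b,\cos\alpha>0$ and unknown $\psi,\psi'$. Then $K_1=K\cos\alpha$ and $R=|z_1|$. We say that a stimulation obeys the \textit{current limit} $q$ if, for some constant $a_*$,
\begin{equation}
\int_t^{t'}|P|\,ds\le q(t'-t)+a_*\qquad\text{for all }t<t' .
\label{limit}
\end{equation}
This allows pulses of any height and shape but restricts the charge in each time window.

\begin{theorem}
\label{thm:sharp}
Let $q_c=K\cos\alpha/b$.

(a) Let $q>q_c$, and let Eq.~(\ref{class}) hold with $|\nu_k|\le\gamma$. If $\delta/T$, $\gamma T$, and $p$ are small enough, the limited rule obeys the current limit $q$ and achieves Eqs.~(\ref{resA}) and~(\ref{resB}) whenever $H_0<\infty$.

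(b) Let $q<q_c$ and $D=0$. There are $x_0,\nu_0>0$, depending only on $K,\alpha,b,q,a_*$, with the following property. If $|\nu_k|\le\nu_0$ and the initial phases lie in an arc of length $x_0$, then every stimulation satisfying Eq.~(\ref{limit}) leaves $R(t)>0.96$ for all $t$.
\end{theorem}

\begin{proof}
(a) As $\delta/T\to0$ we have $\sigma_1\to1$, so Eq.~(\ref{margin}) holds with some $\mu>0$. Apply Theorem~\ref{thm:main}. Since $a_n\le q\tau$, Eq.~(\ref{limit}) holds with $a_*=2q\tau$.

(b) Lift the phases to the real line and put $x=\max_k\varphi_k-\min_k\varphi_k$. The mean value theorem, applied to the two extreme units, gives for almost all $t$
\[
\dot x\le2\nu_0-(K\cos\alpha-Kx-b|P|)\,x .
\]
Put $\kappa=K\cos\alpha-bq>0$ and $x_*=\kappa/(2K)\le1/2$. As long as $x\le x_*$, the expression in parentheses is at least $\kappa/2+b(q-|P|)$. Gronwall's inequality and Eq.~(\ref{limit}) then give
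\[
x(t)\le e^{ba_*}(x_0+4\nu_0/\kappa).
\]
Choose $x_0$ and $\nu_0$ so that the right-hand side is smaller than $x_*$. Then $x$ never reaches $x_*$, and $R\ge\cos(x/2)\ge\cos(1/4)>0.96$.
\end{proof}

Part (b) is a nonlinear form of the Lyapunov-exponent argument used in Ref.~\cite{Wilson}. It applies even to a controller that knows the model and sees every phase. By part (a), this extra knowledge does not lower the threshold. Pairs of short pulses are also known to minimize the charge needed for entrainment~\cite{Pyragas}.

Part (b) also bounds the stimulation rate. If stimuli of absolute charge at most $a$ come once per time $\tau$, a guarantee of desynchronization requires $1/\tau\ge K\cos\alpha/(ba)$. Theorem~\ref{thm:main} uses stimuli of bounded charge at the rate $\gamma/\e$. For $\gamma$ of order $K\cos\alpha$, this rate is optimal up to a constant factor.

\subsection{The residual oscillation}

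\begin{proposition}
\label{prop}
In Case I or II, let any non-anticipating stimulation vanish on a fixed time interval of length $t_0\le1/\gamma$. Then the average of $\E R^2$ over this interval is at least $cDt_0/N$.
\end{proposition}

\begin{proof}
Fix $l\in\cC$ and measure time $x$ from the start of the interval. By variation of constants in Eq.~(\ref{ito}), $z_l(x)$ is a sum of three terms. The first is known at $x=0$. The second is a stochastic integral with variance at least $cDx/N$. The third is at most $C\gamma\int_0^xR\,ds$ in modulus. The first two are orthogonal, so
\[
cDx/N\le2\,\E|z_l(x)|^2+C\gamma^2x\int_0^{t_0}\E R^2ds .
\]
Integrate over $0\le x\le t_0$ and use $|z_l|\le CR$ and $\gamma t_0\le1$.
\end{proof}

For $m\ge6$ the second half of every frame is a pause. Hence, when $D$ is of order $\gamma$, the order $1/N$ in Theorem~\ref{thm:main} is exact. It cannot be improved by any scheme that spends a fixed fraction of the time in scheduled pauses of length of order $1/\gamma$.

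\section{Discussion and conclusions}
\label{sec:disc}

We have shown that a common pulsatile input, driven by one scalar recording, desynchronizes a weakly coupled ensemble from any initial distribution of finite entropy and keeps it desynchronized. The proof treats the $N$ units directly. It uses neither a thermodynamic limit nor a low-dimensional ansatz for the collective mode. The necessary stimulation rate is set by the time that the ensemble needs to resynchronize, and this time can be much longer than the period.

Several features of the scheme match requirements of DBS stressed in Ref.~\cite{Rosenblum20}. Every stimulus is charge-balanced, and no recording is made while a stimulus is applied. The calibration absorbs an unknown phase shift between recording and stimulation. After suppression, the current falls to the level of finite-size fluctuations and measurement error. In addition, the bound covers all harmonics in $\cL$, so it also excludes cluster states formed by these harmonics, which the first order parameter would miss.

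The results have limits. They concern phase models with small $\gamma T$, and we have not computed the constants $\e_0$ and $C$. Strongly coupled and chaotic ensembles, which Ref.~\cite{Rosenblum20} treats numerically, are not covered. In Case I the guarantee concerns time averages, and in neither case do we claim that $R$ decreases monotonically. The calibration is performed once, so the model must be stationary. A natural next step is to repeat the probes in order to follow slowly drifting parameters, as in the setting of Ref.~\cite{Rosenblum24}.

\section*{Data availability}
This work is analytical and involves no simulations or data.

\begin{thebibliography}{99}

\bibitem{Kuramoto} Y. Kuramoto, \textit{Chemical Oscillations, Waves, and Turbulence} (Springer, Berlin, 1984).

\bibitem{Tass} P. A. Tass, \textit{Phase Resetting in Medicine and Biology} (Springer, Berlin, 1999).

\bibitem{Feedback} M. G. Rosenblum and A. S. Pikovsky, Phys. Rev. Lett. \textbf{92}, 114102 (2004); O. V. Popovych, C. Hauptmann, and P. A. Tass, Phys. Rev. Lett. \textbf{94}, 164102 (2005); N. Tukhlina, M. Rosenblum, A. Pikovsky, and J. Kurths, Phys. Rev. E \textbf{75}, 011918 (2007).

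\bibitem{Montaseri} G. Montaseri, M. J. Yazdanpanah, A. Pikovsky, and M. Rosenblum, ``Synchrony suppression in ensembles of coupled oscillators via adaptive vanishing feedback,'' Chaos \textbf{23}, 033122 (2013).

\bibitem{Rosenblum20} M. Rosenblum, ``Controlling collective synchrony in oscillatory ensembles by precisely timed pulses,'' arXiv:2006.14355 (2020).

\bibitem{Mau} E. T. K. Mau and M. Rosenblum, ``Optimizing charge-balanced pulse stimulation for desynchronization,'' arXiv:2109.01446 (2021).

\bibitem{Cestnik} R. Cestnik, E. T. K. Mau, and M. Rosenblum, ``Inferring oscillator's phase and amplitude response from a scalar signal exploiting test stimulation,'' arXiv:2206.09173 (2022).

\bibitem{Rosenblum24} M. Rosenblum, ``Feedback control of collective dynamics in an oscillator population with time-dependent connectivity,'' Front. Netw. Physiol. \textbf{4}, 1358146 (2024).

\bibitem{Guevara} R. Guevara \textit{et al.}, ``Pulse desynchronization of neural populations by targeting the centroid of the limit cycle in phase space,'' arXiv:2603.12878 (2026).

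\bibitem{Franci} A. Franci, A. Chaillet, E. Panteley, and F. Lamnabhi-Lagarrigue, ``Desynchronization and inhibition of Kuramoto oscillators by scalar mean-field feedback,'' Math. Control Signals Syst. \textbf{24}, 169 (2012).

\bibitem{Yang} L. Yang, J. Zhang, J. Lamb, V. Voon, E. Sch\"oll, and W. Lin, ``Event-triggered stabilisation of desynchronisation in networked oscillatory systems,'' arXiv:2608.14907 (2026).

\bibitem{Kalise} D. Kalise, L. M. Moschen, and G. A. Pavliotis, ``Mean-field feedback control on N-agent swarms: long-time local stabilization guarantees,'' arXiv:2612.45336.

\bibitem{Entropy} D. Benedetto, E. Caglioti, and U. Montemagno, Commun. Math. Sci. \textbf{13}, 1775 (2015); ``Entropy in the Kuramoto model and its implications for the stability of partially synchronized states,'' arXiv:1410.2849 (2014). For finite $N$, see also ``Thermodynamics of finite systems with arbitrary dynamics,'' arXiv:2612.40877.

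\bibitem{Wilson} D. Wilson and J. Moehlis, ``Optimal chaotic desynchronization for neural populations,'' SIAM J. Appl. Dyn. Syst. \textbf{13}, 276 (2014); J. Moehlis, M. Zimet, and F. Rajabi, ``Nearly optimal chaotic desynchronization of neural oscillators,'' arXiv:2509.19531 (2025).

\bibitem{Ratas} I. Ratas and K. Pyragas, ``Controlling synchrony in oscillatory networks via an act-and-wait algorithm,'' Phys. Rev. E \textbf{90}, 032914 (2014).

\bibitem{Touchette} H. Touchette and S. Lloyd, ``Information-theoretic limits of control,'' Phys. Rev. Lett. \textbf{84}, 1156 (2000).

\bibitem{LSI} F. B. Weissler, J. Funct. Anal. \textbf{37}, 218 (1980); L. Gross, Amer. J. Math. \textbf{97}, 1061 (1975).

\bibitem{Pyragas} K. Pyragas, A. P. Fedaravi\v{c}ius, T. Pyragien\.{e}, and P. A. Tass, ``Entrainment of a network of interacting neurons with minimum stimulating charge,'' arXiv:2005.12067 (2020).

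\end{thebibliography}

\end{document}
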